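\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fb}{\overline{\mathbb F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Invariable generation of linear groups]
{Invariable generation of linear groups\\ without strong approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kantor, Lubotzky and Shalev proved that the linear groups having a finite
invariable generating set are exactly the finitely generated virtually
solvable ones. Their proof rests on the Strong Approximation Theorem for
Zariski dense subgroups. We give a direct proof, over every field, in
which that theorem is replaced by a short counting argument.
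\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a subset of a group $G$. If no proper subgroup of $G$ contains
a conjugate of each member of $S$, then $S$ is said to {\em invariably
generate} $G$; the term is due to Dixon \cite{Di}. A group having a finite
subset of this kind is called FIG. Our purpose is to give a simpler proof
of the following theorem of Kantor, Lubotzky and Shalev \cite{KLS}.

\begin{theorem}\label{main}
Let $K$ be any field and let $G\le GL_n(K)$. Then $G$ is FIG precisely
when it is both finitely generated and virtually solvable.
\end{theorem}

The hard part is to show that a FIG linear group is virtually solvable.
The plan in \cite{KLS}, which we keep, is to conjugate the members of $S$
into the normalizer of a Borel subgroup of the Zariski closure of $G$, and
then to find a finite quotient in which the conjugating elements come
from $G$ itself.

The whole difficulty lies in finding this quotient. In \cite{KLS} the group
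is specialized to a global field by a theorem of Larsen and Lubotzky
\cite{LL}. After passing to a simply connected cover and restricting
scalars, one applies the Strong Approximation Theorem \cite{We,No,Pi} and
the Chebotarev density theorem. Strong approximation is deep, especially in
positive characteristic. Weisfeiler \cite{We} uses the classification of
the finite simple groups, and Pink \cite{Pi} uses instead the structure
theory of finite linear groups from \cite{LP}. We know of no other proof
of Theorem~\ref{main} in the literature; for later work on invariable
generation of infinite groups see \cite{Ge,GM,GL,Mi}.

None of these tools is needed here. We prove directly the one
approximation statement that the plan requires. Consider the following
condition on a linear algebraic group $H$ with identity component $H^0$.
\begin{itemize}
\item[$(*)$] $H^0$ is nontrivial and semisimple, and $H$ permutes its simple
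factors transitively.
\end{itemize}
A ring homomorphism will be applied to matrices entry by entry.

\begin{proposition}\label{approx}
Let $K$ be algebraically closed, and let $G\le GL_n(K)$ be a finitely
generated group whose Zariski closure $H$ satisfies $(*)$. Let
$Y\subset H$ be finite, and let $A$ be a finitely generated subring of $K$
with $G\cup Y\subseteq GL_n(A)$. Then there is a homomorphism $\phi$ from
$A$ to a finite field such that $\phi(Y)\subseteq\phi(G)$.
\end{proposition}

This is a weak form of strong approximation, and what we contribute is its
proof. The idea is as follows. Suppose $\phi(G)\le GL_n(\F_q)$ has about
$q^{\theta\dim H}$ elements. By an inequality of Larsen and Pink, a curve
then contains at most about $q^\theta$ of them. So a {\em single curve}
containing about $q$ elements of $\phi(G)$ forces $\theta=1$, and a subgroup
that large contains all the root subgroups. In characteristic $0$ the curve
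passes through the powers of a unipotent element. In characteristic $p$ it
passes through conjugates $g^tyg^{-t}$, where $g$ is diagonal and $y$
commutes with a suitable power of $g$ but not with $g$.

This last construction appears to be new, and it is what allows us to
avoid the structure theory of finite linear groups. The other ideas have
precedents. The inequality is \cite[Theorem 4.2]{LP}, and its application to
centralizers is also from \cite{LP}. We include its short proof, in the
ultraproduct setting of Hrushovski and Wagner \cite{HW}. The use of Jordan's
theorem and of unipotent elements over prime fields is standard in proofs
of strong approximation; compare \cite{No,HP}. Lemma~\ref{spec}(ii) is a
Kummer theory argument of the kind used for the support problem \cite{CS}.

The paper is arranged as follows. Section 2 lists the classical theorems
that we quote, and proves a lemma on solvable groups and a lemma on rings.
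The counting inequality is the subject of Section 3.
Proposition~\ref{approx} and Theorem~\ref{main} are proved in Section 4,
and two questions are raised in Section 5.

\section{Preliminary results}

We write $x^g=g^{-1}xg$. Apart from textbook algebra and the basic theory of
linear algebraic groups \cite{Sp}, we use four classical theorems.

\smallskip
{\em Jordan} \cite[Theorems 14.12 and 15.13]{Is}. A subgroup of
$GL_n(\F_q)$ of order prime to $q$ has an abelian subgroup whose index is
bounded in terms of $n$ alone.

\smallskip
{\em Schur} \cite[\S9]{La}. An infinite finitely generated linear group,
over any field, has an element of infinite order.

\smallskip
{\em Lang--Weil} \cite{LW}. If $X$ is an absolutely irreducible variety of
dimension $m$ over $\F_{q_0}$, then $|X(\F_q)|=(1+o(1))q^m$ as $q$ runs
through the powers of $q_0$.

\smallskip
{\em Steinberg} \cite[Theorem 7.2]{St}. Each element of a linear algebraic
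group, connected or not, normalizes a Borel subgroup.
\smallskip

The first lemma will give the easy half of Theorem~\ref{main}. Its proof
condenses the arguments of \cite[Section 2]{KLS}.

\begin{lemma}\label{solv}
Let $G$ be finitely generated, and let $G_0\lhd G$ have finite index. If the
commutator subgroup $N=G_0'$ is nilpotent, then $G$ is FIG.
\end{lemma}

\begin{proof}
Let $S$ consist of coset representatives for $G_0$ in $G$, generators
$x_1,\dots,x_r$ of $G_0$, and all the commutators $[x_j,x_k]$. Suppose that
$M\le G$ contains a conjugate of each member of $S$.

A finite group is not a union of conjugates of a proper subgroup, so
$G=G_0M$. Hence $M_0=M\cap G_0$ contains a $G_0$-conjugate of each $x_j$ and
of each $[x_j,x_k]$. As $G_0/N$ is abelian, $G_0=NM_0$, and so $M_0$ contains
an $N$-conjugate of each $[x_j,x_k]$. Thus $(M\cap N)N'$ contains all the
$[x_j,x_k]$. It is normal in $NM_0=G_0$, so it equals $N$. Since $N$ is
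nilpotent, $M\cap N=N$. Therefore $M=G$.
\end{proof}

The second lemma supplies our homomorphisms to finite fields. Call units
$a,b$ {\em independent} if $a^jb^k=1$ only for $j=k=0$.

\begin{lemma}\label{spec}
Let $A$ be a finitely generated subring of an algebraically closed
field $K$.

{\rm(i)} If $K$ has characteristic $0$, there is a homomorphism
$\phi:A\to\F_q$ with $q$ prime.

{\rm(ii)} Suppose $K$ has characteristic $p>0$. Let $a\in A^*$ have infinite
order, let $D\subset A^*$ be a finite set of units each independent of $a$,
and let $\eps>0$. Then there is a homomorphism $\phi$ from $A$ to a finite
field $\F_q$ such that $\phi(a)$ has order greater than $q^{1-\eps}$ and
$\phi(b)\notin\langle\phi(a)\rangle$ for all $b\in D$.
\end{lemma}

\begin{proof}
(i) By the Nullstellensatz $A$ maps to a number field, and hence to a ring
$\Z[\xi,1/r]$ with $\xi$ an algebraic integer and $r$ a positive integer.
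Infinitely many primes divide values of the minimal polynomial of $\xi$ at
integers. Take for $q$ one that does not divide $r$.

(ii) The ring $R=\Fb_p[A]\subseteq K$ is the coordinate ring of an
irreducible affine variety $X$ over $\Fb_p$, of dimension $m$ say, on which
$a$ is nonconstant. Use generators of $A$ as coordinates, so that each
$x\in X(\F_q)$ gives a homomorphism $A\to\F_q$.

Let $L$ be the fraction field of $R$. The group $L^*/\Fb_p^*$ is free abelian,
since it embeds in the divisor group of a normal projective model. As
$\Fb_p^*$ is torsion, we can fix a prime $\ell>\max(p,|D|)$ such that $a$ is
nontrivial in $L^*/(L^*)^\ell$ and each pair $a,b$ with $b\in D$ is linearly
independent there. The rings
\[
R[\xi]/(\xi^\ell-a)\qquad\text{and}\qquad
R[\xi,\eta]/(\xi^\ell-a,\ \eta^\ell-b)
\]
are free over $R$, and by Kummer theory they become fields when tensored
with $L$. So they are domains, and define irreducible covers of $X$.

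Let $q\equiv1\pmod\ell$ tend to infinity through orders of fields of
definition of $X$. By Lang--Weil each cover has $(1+o(1))q^m$ points over
$\F_q$. Hence $a(x)$ is an $\ell$th power in $\F_q^*$ for
$(\ell^{-1}+o(1))q^m$ points $x\in X(\F_q)$, while both $a(x)$ and $b(x)$
are $\ell$th powers for $(\ell^{-2}+o(1))q^m$ points. Call $x$ {\em good} if
$a(x)$ is an $\ell$th power and no $b(x)$ with $b\in D$ is. At a good point
$b(x)\notin\langle a(x)\rangle$ for all $b\in D$.

Since $\ell>|D|$, a positive proportion of the points are good. The fibres
of $a$ have dimension less than $m$ and bounded degree, so each has
$O(q^{m-1})$ points over $\F_q$. Thus $a$ takes at least $cq$ values at good
points, with $c>0$ fixed. But $q-1$ has $q^{o(1)}$ divisors, so only $o(q)$
elements of $\F_q^*$ have order at most $q^{1-\eps}$. For large $q$ some good
point therefore gives the required $\phi$.
\end{proof}

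\section{Counting in finite linear groups}

Fix prime powers $q_i\to\infty$ and a nonprincipal ultrafilter on the set of
indices $i$. Limits, and the words ``almost all'', refer to this ultrafilter.
Write $[X_i]$ for the ultraproduct of sets $X_i$, and $[x_i]$ for the
element represented by a sequence $x_i\in X_i$. Then $F=[\F_{q_i}]$ is a
subfield of the algebraically closed field $\Omega=[\Fb_{q_i}]$. In this
section a {\em variety} is a nonempty locally closed subset of
some $\Omega^r$.

A set $X=[X_i]$ with $X_i\subseteq\F_{q_i}^r$ is called {\em internal}, and
we put
\[
\delta(X)=\lim\frac{\log|X_i|}{\log q_i},\qquad \delta(\emptyset)=-\infty.
\]
The intersection of an internal set with a variety is internal. Clearly
$\delta(X\cup X')=\max(\delta(X),\delta(X'))$ and
$\delta(X\times X')=\delta(X)+\delta(X')$, and $\delta\le0$ on finite sets.
If $X\neq\emptyset$ and $f$ is a polynomial map over $F$, then by choosing a
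largest fibre for each $i$ we see that
\begin{equation}\label{fibre}
\delta(X)\le\delta(f(X))+\delta(X\cap f^{-1}(y))
\quad\text{for some } y\in f(X).
\end{equation}
Recall also that a dominant morphism $V\to W$ of irreducible varieties has
an {\em exceptional set}: a proper closed subset $E\subset V$ such that all
nonempty fibres of $V\setminus E\to W$ have dimension $\dim V-\dim W$.

For $\theta\ge0$, call an internal set $X$ {\em $\theta$-sparse} if
$\delta(X\cap V)\le\theta\dim V$ for every variety $V$.

\begin{lemma}\label{prod}
If $X$ and $X'$ are $\theta$-sparse, so is $X\times X'$. In particular every
internal set is $1$-sparse.
\end{lemma}

\begin{proof}
We bound $\delta((X\times X')\cap V)$ by induction on $\dim V$, and may take
$V$ irreducible. Let $W$ be the closure of the projection of $V$ to the first
factor, and let $E$ be an exceptional set for $V\to W$. The part of
$X\times X'$ in $E$ is covered by the induction. By \eqref{fibre}, the part in
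$V\setminus E$ has $\delta\le\theta\dim W+\theta(\dim V-\dim W)$, as required.
Since $F$ is $1$-sparse, so are $F^r$ and its internal subsets.
\end{proof}

\begin{lemma}[Larsen--Pink inequality]\label{LP}
Let $\Gamma=[\Gamma_i]$ with $\Gamma_i\le GL_n(\F_{q_i})$, and suppose that
the Zariski closure $H$ of $\Gamma$ in $GL_n(\Omega)$ satisfies $(*)$. Then
$\Gamma$ is $\theta$-sparse for $\theta=\delta(\Gamma)/\dim H$.
\end{lemma}

\begin{proof}
Put $d=\dim H$, and let $\theta\in[0,1]$ be the least number for which
$\Gamma$ is $\theta$-sparse. Then $\delta(\Gamma)\le\theta d$, and we must
prove equality. We may assume $\theta>0$. Let $0<\eps<\theta/d$. As $\Gamma$
is not $(\theta-\eps/d)$-sparse, there is an irreducible variety
$V\subseteq H$, of dimension $v\ge1$, with
$\delta(\Gamma\cap V)>\theta v-\eps$. Translating by an element of $\Gamma$,
we may assume $1\in V$.

The closed subgroup generated by the conjugates $V^\gamma$, $\gamma\in\Gamma$,
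is connected, nontrivial and normal in $H$. By $(*)$ it is $H^0$. Now let $W$
be a proper irreducible closed subset of $H^0$ containing $1$. The elements
$h$ with $Wh\subseteq W$, equivalently $Wh=W$, form a group contained in $W$.
So $WV^\gamma\not\subseteq W$ for some $\gamma\in\Gamma$, and the closure of
$WV^\gamma$ is irreducible of dimension greater than $\dim W$. Starting from
$W=\{1\}$, we obtain $\gamma_1,\dots,\gamma_d\in\Gamma$ such that
\[
V\times\dots\times V\to H^0,\qquad
(x_1,\dots,x_d)\mapsto x_1^{\gamma_1}\cdots x_d^{\gamma_d}
\]
is dominant. Let $E$ be an exceptional set for this map, and put
$X=(\Gamma\cap V)^d$. By Lemma~\ref{prod} the set $X$ is $\theta$-sparse, so
\[
\delta(X\cap E)\le\theta(dv-1)<\theta dv-d\eps<\delta(X).
\]
Since $X$ is mapped into $\Gamma$, \eqref{fibre} now gives
\[
\theta dv-d\eps<\delta(X\setminus E)\le\delta(\Gamma)+\theta(dv-d).
\]
Thus $\delta(\Gamma)>\theta d-d\eps$, and we let $\eps\to0$.
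\end{proof}

\section{Finitely generated linear groups}

\begin{proof}[Proof of Proposition~\ref{approx}]
We are free to adjoin finitely many elements to $A$, and hence also to
change the basis of $K^n$.

\medskip
{\bf Step 1: choosing homomorphisms.}
Let $T$ be a maximal torus of $H^0$. For each root $\alpha$, let
$u_\alpha:K\to H^0$ parametrize the root subgroup and let
$\alpha^\vee:K^*\to T$ be the coroot, so that
\begin{equation}\label{root}
\alpha^\vee(t)\,u_\alpha(c)\,\alpha^\vee(t)^{-1}=u_\alpha(t^2c).
\end{equation}

In characteristic $p$ we choose $T$ as follows. By Schur's theorem some
$g\in G$ has infinite order. After replacing $g$ by a power and changing the
basis, we have $g=\mathrm{diag}(\lambda_1,\dots,\lambda_n)\in H^0$, where the
$\lambda_j$ generate a torsion-free group. Take $T$ containing $g$. The centre
of $H^0$ is finite, so $a=\beta(g)\ne1$ for some root $\beta$. Being an
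eigenvalue of conjugation by $g$ on matrices, $a$ is one of the ratios
$\lambda_j/\lambda_k$, and so has infinite order. Let $D$ be the set of those
ratios $\lambda_j/\lambda_k$ which are independent of $a$.

In either characteristic, $H=GH^0$ and the root subgroups generate $H^0$. We
may therefore assume that $Y$ consists of elements $u_\alpha(c)$ with
$c\in A$. We may also assume that $A$ contains the coefficients of all the
$u_\alpha$ and $\alpha^\vee$, and of a finite set of equations defining $H$.

List the nonzero elements of $A$ as $c_1,c_2,\dots$, and apply
Lemma~\ref{spec} to the ring $A[1/(c_1\cdots c_i)]$, with $\eps=1/i$ in
characteristic $p$. This gives homomorphisms $\phi_i:A\to\F_{q_i}$, and each
nonzero element of $A$ is killed by only finitely many of them. As $A$ is
infinite, $q_i\to\infty$. In the notation of Section 3, $c\mapsto[\phi_i(c)]$
embeds $A$ in $F$.

Through this embedding we regard $H$, from now on, as an algebraic group over
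$\Omega$. Neither $(*)$ nor the density of $G$ depends on the choice of
algebraically closed field containing $A$. Put $\Gamma_i=\phi_i(G)$ and
$\Gamma=[\Gamma_i]$. The elements of $\Gamma_i$ satisfy the images under
$\phi_i$ of the equations of $H$, so $G\le\Gamma\le H$. Let $d=\dim H$. By
Lemma~\ref{LP}, $\Gamma$ is $\theta$-sparse for $\theta=\delta(\Gamma)/d$.

\medskip
{\bf Step 2: finding a curve.}
We show that $\delta(\Gamma\cap C)\ge1$ for some curve $C$. It will follow
that $\theta\ge1$, that is, $\delta(\Gamma)\ge d$.

\smallskip
{\em Characteristic $0$.} Here the $q_i$ are primes. By $(*)$, $\Gamma$ is not
virtually abelian. So, by Jordan's theorem, almost every $\Gamma_i$ contains
an element $w_i$ of order $q_i$, which is necessarily unipotent. Put
$w=[w_i]$. The subgroup $[\langle w_i\rangle]$ of $\Gamma$ has $\delta=1$, and
it lies on the curve parametrized by
\[
t\mapsto\sum_{j=0}^{n-1}\binom tj(w-1)^j .
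\]

\smallskip
{\em Characteristic $p$.} Put $g_i=\phi_i(g)$ and $a_i=\phi_i(a)$, and let
$e_i>q_i^{1-1/i}$ be the order of $a_i$. The order of $g_i$ is at least $e_i$,
so $\theta>0$. Consider the diagonal matrix
\[
z=[g_i^{e_i}]\in\Gamma .
\]
Clearly $C_H(g)\le C_H(z)$. The polynomial identity
$gu_\beta(c)g^{-1}=u_\beta(ac)$ shows that $g$ does not centralize the
connected group $u_\beta(\Omega)$. Applying $\phi_i$ to this identity and
iterating it $e_i$ times, we see that $z$ does. Hence
$\dim C_H(z)>\dim C_H(g)$.

The $\Gamma$-class of $z$ lies in its $H$-class, a variety of dimension
$d-\dim C_H(z)$. The orbit-stabilizer formula in the groups $\Gamma_i$
therefore gives
\[
\delta(C_\Gamma(z))=\theta d-\delta(z^\Gamma)
\ge\theta\dim C_H(z)>\theta\dim C_H(g)\ge\delta(C_\Gamma(g)).
\]
So some $y=(y_{jk})\in\Gamma$ commutes with $z$ but not with $g$.

Suppose $y_{jk}\ne0$. Then $z_{jj}=z_{kk}$, so for almost all $i$ we have
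$\phi_i(\lambda_j/\lambda_k)^{e_i}=1$, that is,
$\phi_i(\lambda_j/\lambda_k)\in\langle a_i\rangle$. By the choice of $\phi_i$
it follows that $\lambda_j/\lambda_k\notin D$. As $a$ has infinite order,
there are thus integers $\nu\ge1$ and $m_{jk}$ such that
\[
(\lambda_j/\lambda_k)^\nu=a^{m_{jk}}\quad\text{whenever } y_{jk}\neq0 .
\]
Put $m_{jk}=0$ when $y_{jk}=0$. Since $y$ does not commute with $g$, and the
$\lambda_j$ generate a torsion-free group, some $m_{jk}$ is nonzero. Hence
the map
\[
\tau\mapsto(\tau^{m_{jk}}y_{jk})\qquad(\tau\in\Omega^*)
\]
parametrizes a curve $C$ and has fibres of bounded size. For any integers
$t_i$, its value at $\tau=[a_i^{t_i}]$ is $xyx^{-1}\in\Gamma$, where
$x=[g_i^{\nu t_i}]$. Therefore
$\delta(\Gamma\cap C)\ge\delta([\langle a_i\rangle])=1$.

\medskip
{\bf Step 3: capturing the root subgroups.}
Let $H_i\subseteq GL_n(\F_{q_i})$ be defined by the images under $\phi_i$ of
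the equations of $H$, so that $[H_i]=H\cap GL_n(F)$. For almost all $i$, $H_i$
is a group containing $\Gamma_i$, and the reductions of $u_\alpha$ and
$\alpha^\vee$ are homomorphisms from $\F_{q_i}$ and $\F_{q_i}^*$ to $H_i$
satisfying \eqref{root}. By Lemma~\ref{prod} and Step 2,
$\delta([H_i])\le d\le\delta(\Gamma)$. So we can fix such an $i$ for which
$q=q_i$ satisfies
\[
|H_i:\Gamma_i|<q^{1/3}\qquad\text{and}\qquad (q-1)/q^{1/3}>2\sqrt q .
\]
For each root $\alpha$, the subgroups
\[
P=\{c\in\F_q\mid u_\alpha(c)\in\Gamma_i\},\qquad
Q=\{t\in\F_q^*\mid\alpha^\vee(t)\in\Gamma_i\}
\]
have index less than $q^{1/3}$ in $\F_q$ and $\F_q^*$ respectively. So
$P\neq0$. Also, the elements of $Q$ have more than $\sqrt q$ distinct squares,
and these therefore generate $\F_q$ as a ring. By \eqref{root}, $P$ is stable
under multiplication by these squares. Hence $P=\F_q$, and
$\phi_i(Y)\subseteq\Gamma_i=\phi_i(G)$.
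\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A FIG group is finitely generated, so we assume throughout that $G$ is
finitely generated. We may take $K$ algebraically closed. Let $H$ be the
Zariski closure of $G$.

If $G$ is virtually solvable, then $H^0$ is solvable, and hence
triangularizable by the Lie--Kolchin theorem. Lemma~\ref{solv}, with
$G_0=G\cap H^0$, shows that $G$ is FIG.

Suppose $G$ is not virtually solvable, so that $H^0$ is not solvable. Factor
out of $H$ first its radical, and then the simple factors outside one
$H$-orbit. Since quotients of FIG groups are FIG, we may replace $G$ by its
image and assume that $H$ satisfies $(*)$.

Let $B$ be a Borel subgroup of $H$. Then $N=N_H(B)$ is a proper closed
subgroup. So there are an element $x\in G$ and a polynomial $f$ in the matrix
entries such that $f$ vanishes on $N$ and $f(x)=1$.

Let $S\subset G$ be finite. By Steinberg's theorem and the conjugacy of Borel
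subgroups, for each $s\in S$ there is $h(s)\in H$ with $s^{h(s)}\in N$. Apply
Proposition~\ref{approx} with $Y=\{h(s)\mid s\in S\}$ and with a ring $A$
containing the coefficients of $f$. We obtain $\phi$ and elements $g(s)\in G$
with $\phi(g(s))=\phi(h(s))$. Each $w\in\langle s^{g(s)}\mid s\in S\rangle$
then has the same image under $\phi$ as some element of $N\cap GL_n(A)$, so
$\phi(f(w))=0$. But $\phi(f(x))=1$. Thus
$x\notin\langle s^{g(s)}\mid s\in S\rangle$, and $S$ does not invariably
generate $G$.
\end{proof}

{\bf Remark.} The elements of $G$ that $\phi$ maps into
$\phi(N\cap GL_n(A))$ form a proper subgroup of {\em finite index} containing
a conjugate of each member of $S$. So we also recover the refinement noted at
the end of \cite[Section 3]{KLS}.

\section{Open problems}

The argument suggests two questions.
\medskip

1. Can the curve in Step 2 be obtained by one construction in all
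characteristics?
\medskip

2. In characteristic $p$ we use only specially chosen maximal ideals of $A$.
Is there an equally short argument which, over a global field, handles all
but finitely many primes of the trace field?

\end{document}
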